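# Bounded Perturbations and Finite-Amplitude Plasma Oscillations for the Vlasov-Poisson-Boltzmann System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a global Maxwellian of the one-species Vlasov-Poisson-Boltzmann system in $\mathbb R^3$ is nonlinearly stable under small smooth perturbations that are merely bounded. No decay at infinity, periodicity or finiteness of energy is assumed. The only further condition is that the solenoidal part of the momentum be small in $BMO^{-1}$. For planar solutions we derive, globally in time, the nonlinear hydrodynamic limit at fixed charge and collision frequency, and we find the large-time behavior for small Riemann data. In particular, a layer of net charge $Q$ drives the plasma locally to a different Maxwellian, hotter by an amount of order $Q^2$.

**Contents.** 1. Introduction. 2. Linear estimates and moment identities. 3. The nonlinear problem. 4. Further discussions: planar solutions. 5. Appendix.

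## 1 Introduction

Electrons that collide with one another in a fixed uniform ion background are modelled by the one-species Vlasov-Poisson-Boltzmann (VPB) system. We study its Cauchy problem for $(x,v)\in\mathbb R^3\times\mathbb R^3$, with all physical constants equal to one:
$$\partial_tF+v\cdot\nabla F+E\cdot\nabla_vF=\mathcal Q(F,F),\qquad \nabla\cdot E=\rho-1,\qquad\nabla\times E=0.\tag{1.1}$$
Here $\nabla=\nabla_x$, $\rho=\int F\,dv$, and the collisions are those of hard spheres:
$$\mathcal Q(F,G)=\int_{\mathbb R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,(F'_*G'-F_*G)\,d\omega\,dv_*,$$
with $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$.

Near the Maxwellian $M=(2\pi)^{-3/2}e^{-|v|^2/2}$, global classical solutions were constructed in [7] on the torus and in [22] in the whole space. Decay rates were obtained in [4]. Li, Yang and Zhong [16] determined the linearized spectrum. At low frequency it has a heat branch $-a_0|\xi|^2$, a double shear branch $-a_2|\xi|^2$, and two plasma branches $\pm i+(-a_1\pm ib_1)|\xi|^2$, up to $o(|\xi|^2)$. They deduced the optimal $L^2$ decay rate $t^{-1/4}$ for localized non-neutral data.

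Later work treats the Green's function [17], data of small relative entropy [11], and, for two species, wave patterns [15] and asymptotic profiles [21]. In the fluid limits of [10, 18] the Debye length is much larger than the mean free path. For the Boltzmann equation without a field, non-decaying data give local solutions [1], and the global bounded solutions of [9] require small excess energy and entropy.

These stability theorems for (1.1) concern perturbations that are localized or confined to a fixed box, so that their amplitude tends to zero. The spectrum in [16] suggests a broader question. The sound waves of a neutral gas, which steepen into shocks, are replaced by oscillations of fixed frequency. Can long waves of finite amplitude therefore be controlled for all time, and what law do they obey?

For non-decaying solutions, (1.1) fixes $E$ only up to a function of $t$, so we first specify the field. The momentum $m=\int vF\,dv$ satisfies
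$$\partial_tm+\nabla\cdot S=E,\qquad S=\int v\otimes v\,F\,dv-I-E\otimes E+\tfrac12|E|^2I.$$
Let $\mathbb P_\parallel=\nabla\Delta^{-1}\nabla\cdot$ and $\mathbb P_\perp=I-\mathbb P_\parallel$. Given a decomposition $m_0=j_0+w_0$ with $\nabla\times j_0=0$ and $\nabla\cdot w_0=0$, we require
$$\partial_tE=-j,\qquad\partial_tj=E-\mathbb P_\parallel\nabla\cdot S,\qquad(E,j)|_{t=0}=(E_0,j_0).\tag{1.2}$$
Then $w=m-j$ is divergence free and
$$\partial_tw=-\mathbb P_\perp\nabla\cdot S.\tag{1.3}$$
The Coulomb field of a localized solution satisfies (1.2) automatically, with $j=\mathbb P_\parallel m$.

Write $F=M+\sqrt Mf$ and $\tilde\nabla_v=\nabla_v-v/2$. Then
$$\partial_tf+v\cdot\nabla f-Lf-E\cdot v\sqrt M=\Gamma(f,f)-E\cdot\tilde\nabla_vf,\tag{1.4}$$
where $\Gamma(f,h)=M^{-1/2}\mathcal Q(\sqrt Mf,\sqrt Mh)$ and $Lf=\Gamma(\sqrt M,f)+\Gamma(f,\sqrt M)$. Let $\mathcal I$ be the span of $1,v,|v|^2$. Let $\mathbf P_0$ be the orthogonal projection onto $\ker L=\sqrt M\,\mathcal I$, and $\mathbf P_1=I-\mathbf P_0$. Following [19], we also write
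$$F=M_U+G,\qquad G=\sqrt Mg,\qquad\mathbf P_0g=0.$$
Here $M_U$ is the Maxwellian with the density, velocity and temperature $U=(\rho,u,\theta)$ of $F$. We put $U_*=(1,0,1)$ and $n=\rho-1$.

Our main result, Theorem 3.1, gives global existence and stability when $f_0$ is small in a uniformly local Sobolev norm, $E_0$ is small in $L^\infty$, and $w_0$ is small in $BMO^{-1}$. The last condition is that of Koch and Tataru [14] for incompressible flow, and it is void when $m_0$ is curl free. The field, the longitudinal velocity and the temperature may thus vary by a fixed amount on arbitrarily long scales. To our knowledge, no global result for (1.1) with general non-decaying data was known.

At this size the nonlinearity persists at leading order. For planar solutions, Theorem 4.1 shows that on large scales $E+iu\approx e^{it}\mathcal A$ and $\theta\approx\Theta$, where
$$\partial_\tau\mathcal A=\partial_y\big(d(\Theta)\partial_y\mathcal A\big),\qquad\tfrac32\partial_\tau\Theta=\partial_y\big(\kappa(\Theta)\partial_y\Theta\big)+\operatorname{Re}d(\Theta)\,|\partial_y\mathcal A|^2.\tag{1.5}$$
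The complex coefficient $d$ involves the resolvent of $L$ at the plasma frequency. Theorem 4.2 shows that Riemann data produce a self-similar oscillating front, and that a net charge heats the plasma permanently. We treat only hard spheres, and we identify the limit system only in planar geometry.

The main difficulty is that the quadratic terms are too large, by one derivative for the plasma oscillations and by two for the solenoidal flow. We remove them by integrating the oscillations in time, within three graded spaces that are stable under products and singular integrals. Several ideas are borrowed:

- the Carleson norms come from [13, 14];
- normal forms go back to [20], and were applied to plasma oscillations in [5, 6];
- damping estimates in uniformly local norms appear in [2];
- the moment functionals come from [4, 12];
- frequency-dependent transport coefficients are familiar in the physics of one-component plasmas [3].

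Section 2 contains the linear estimates and the identities for the stress and the heat flux. Section 3 proves the global theorem, and Section 4 treats planar solutions. Standard collision estimates and the local theory are in Section 5.

**Notations.** We write $\langle t\rangle=1+t$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. The inner product of $L^2_v$ is $(\cdot,\cdot)$, and
$$|h|_{k,\ell}^2=\sum_{|\beta|\le k}\|\langle v\rangle^\ell\partial_v^\beta h\|^2_{L^2_v}.$$
Unless stated otherwise, $f$ and $g$ are regarded as functions of $(t,x)$ with values in $L^2_v$. The norm of $L^\infty_x$ is $\|\cdot\|_\infty$, and $[\cdot]_{1/2}$ is the Hölder seminorm in $x$. We set
$$\|h\|_{\rm ul}=\sup_{x_0}\|h\|_{L^2(B_1(x_0))},\qquad\|f\|_N=\sum_{|\alpha|+|\beta|\le N}\|\langle v\rangle^3\partial_x^\alpha\partial_v^\beta f\|_{\rm ul},$$
$$\|w\|^2_{BMO^{-1}}=\sup_{x_0,R}R^{-3}\int_0^{R^2}\!\!\int_{B_R(x_0)}|e^{t\Delta}w|^2\,dx\,dt.$$
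The $\Delta_k$, $k\in\mathbb Z$, are homogeneous dyadic blocks. The letter $\Lambda$ denotes any Fourier multiplier whose symbol is smooth off the origin and homogeneous of degree one, such as $\nabla$ or $\mathbb P_\parallel\nabla\cdot$. On bounded smooth functions it is defined by $\Lambda b=\sum_k\Lambda\Delta_kb$. It annihilates constants, and its kernel is $O(|x|^{-4})$ off the origin.

## 2 Linear estimates and moment identities

### 2.1 Function spaces and the heat equation

Fix $T>0$. No constant below depends on $T$. For functions on $[0,T]\times\mathbb R^3$ define
$$\|y\|_{X_1}=\sup_t\big(\langle t\rangle^{1/2}\|y\|_\infty+\langle t\rangle^{3/4}[y]_{1/2}\big)+\sup_{x_0,R}\Big(R^{-3}\int_0^{\min(R^2,T)}\!\!\int_{B_R(x_0)}|y|^2\Big)^{1/2},$$
$$\|b\|_{X_0}=\sup_t\|b\|_\infty+\|\nabla b\|_{X_1}.$$
We call the last term of $\|y\|_{X_1}$ the Carleson norm. Let $\|\sigma\|_{X_2}$ be the least constant $C_\sigma$ such that
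$$\Big|\iint\sigma\psi\,dx\,dt\Big|\le C_\sigma\big(R^3\|\psi\|_{L^\infty_{t,x}}+R^{3/2}\|\nabla\psi\|_{L^2_{t,x}}\big),\tag{2.1}$$
$$\Big|\int\sigma(t)\psi\,dx\Big|\le C_\sigma\,r^{7/2}\langle t\rangle^{-3/4}\|\nabla\psi\|_\infty.\tag{2.2}$$
Here $\psi$ is Lipschitz in $x$. In (2.1) it is supported in $[0,\min(R^2,T)]\times B_R(x_0)$. In (2.2) it is supported in a ball of radius $r\le\langle t\rangle^{1/2}$.

**Lemma 2.1.**

1. If $k+l\le2$, then $\|bb'\|_{X_{k+l}}\lesssim\|b\|_{X_k}\|b'\|_{X_l}$. Smooth functions of small elements of $X_0$ belong to $X_0$.
2. For $l=0,1$, $\|\Lambda b\|_{X_{l+1}}\lesssim\|b\|_{X_l}$.
3. We have $\|y\|_{X_1}\lesssim\sup_t\langle t\rangle^{3/4}\|y\|_{W^{1,\infty}}$. For every $\epsilon>0$,
$$\|\Lambda b\|_{X_0}\le\epsilon\|b\|_{X_0}+C_\epsilon\sup_t\langle t\rangle^{3/4}\|\nabla^4b\|_\infty.$$

*Proof.* (1) By interpolation, $[b]_{1/2}\lesssim\langle t\rangle^{-1/4}\|b\|_{X_0}$. This gives $X_0X_1\subset X_1$, $X_0X_0\subset X_0$ and the statement on compositions. For $X_1X_1$, (2.1) follows from the Cauchy-Schwarz inequality. Inequality (2.2) follows from $\|\psi\|_\infty\le2r\|\nabla\psi\|_\infty$ and $r^{1/2}\le\langle t\rangle^{1/4}$. For $X_0X_2$, use $b\psi$ as the test function.

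(2) If $\|b\|_{X_0}=1$, then
$$\|\Delta_kb\|_\infty\lesssim\min(1,\,2^{-3k/2}\langle t\rangle^{-3/4}).\tag{2.3}$$
Summation gives the two pointwise bounds for $\Lambda b$. For the Carleson norm, take a cutoff $\chi$ equal to one on $B_{2R}$ and supported in $B_{3R}$. By Plancherel's theorem,
$$\|\Lambda(\chi b)\|_{L^2((0,R^2)\times\mathbb R^3)}\lesssim\|\nabla(\chi b)\|_{L^2((0,R^2)\times\mathbb R^3)}\lesssim R^{3/2},$$
while $|\Lambda((1-\chi)b)|\lesssim R^{-1}$ on $B_R$.

Now let $\|y\|_{X_1}=1$ and write $\int\psi\Lambda y=\int y\,\Lambda^t\psi$. We have $\int\Lambda^t\psi\,dx=0$ and $\|\Lambda^t\psi\|_{L^2}\lesssim\|\nabla\psi\|_{L^2}$. Outside the doubled ball, $|\Lambda^t\psi|\lesssim\|\psi\|_{L^1}|x-x_0|^{-4}$. For (2.1), use the Carleson norm of $y$ on the doubled ball and $|y|\le t^{-1/2}$ outside it. For (2.2), replace $y$ by $y-y(t,x_0)$, which is bounded by $\langle t\rangle^{-3/4}|x-x_0|^{1/2}$.

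(3) The first claim holds because $\langle t\rangle^{-3/2}$ is integrable. For the second, apply the first claim to $\nabla\Lambda b$. Use (2.3) for $k\le-k_0$ and $\|\Delta_kb\|_\infty\lesssim2^{-4k}\|\nabla^4b\|_\infty$ for $k>-k_0$, with $k_0$ large. ∎

**Lemma 2.2.** *Let $\operatorname{Re}d>0$. If $b$ is bounded and $\partial_t(b+K)-d\Delta b=\sigma$, then*
$$\|b\|_{X_0}\lesssim\|b(0)\|_{W^{2,\infty}}+\|K\|_{X_0}+\|\sigma\|_{X_2}.$$

*Proof.* The function $b+K$ solves the heat equation with source $\sigma-d\Delta K\in X_2$ and data in $C^{1,1/2}$. We may therefore assume $K=0$, $\|\sigma\|_{X_2}\le1$ and $\|b(0)\|_{C^{1,1/2}}\le1$. The free evolution satisfies the pointwise bounds in the definition of $X_0$.

In the Duhamel integral, first let $t/2\le t'\le t$, or $t'\le t\le1$. Decompose the heat kernel by a partition of unity at scale $r=\sqrt{t-t'}$. Then (2.2) gives
$$\|\nabla^ke^{(t-t')d\Delta}\sigma(t')\|_\infty\lesssim(t-t')^{-1/4-k/2}\langle t\rangle^{-3/4},\qquad k=0,1,2.$$
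Integration in $t'$ gives the required bounds on $b$ and $\nabla b$. It also gives the bound on $[\nabla b]_{1/2}$, because $\int_0^\infty\min(s^{-3/4},|z|s^{-5/4})\,ds\lesssim|z|^{1/2}$.

For $t\ge1$ and the range $t'\le t/2$, use a partition of unity at scale $R=\sqrt t$ and (2.1). This bounds the $k$-th derivative of that part by $Ct^{-k/2}$, $k=0,1,2$.

Finally, multiply the equation by $\chi^2\bar b$, where $\chi$ is a cutoff for $B_R$, and integrate over $0<t<\min(R^2,T)$. By (2.1) and the bound on $\|b\|_\infty$,
$$\|\chi\nabla b\|_{L^2_{t,x}}^2\lesssim R^3+R^{3/2}\|\chi\nabla b\|_{L^2_{t,x}}.$$
This is the Carleson bound. ∎

### 2.2 The stress and the heat flux

Put $\hat v=(v-u)/\sqrt\theta$ and
$$A(v)=v\otimes v-\tfrac13|v|^2I,\qquad B(v)=\tfrac12(|v|^2-5)v,\qquad\mathbb Du=\nabla u+(\nabla u)^T-\tfrac23(\nabla\cdot u)I.$$
The stress and the heat flux are $\Pi=\theta\int A(\hat v)G\,dv$ and $q=\theta^{3/2}\int B(\hat v)G\,dv$. The conservation laws read
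$$\begin{aligned}&\partial_t\rho+\nabla\cdot(\rho u)=0,\\&\rho(\partial_tu+u\cdot\nabla u-E)+\nabla(\rho\theta)+\nabla\cdot\Pi=0,\\&\tfrac32\rho(\partial_t\theta+u\cdot\nabla\theta)+\rho\theta\nabla\cdot u+\Pi:\nabla u+\nabla\cdot q=0,\end{aligned}\tag{2.4}$$
and
$$S=\rho u\otimes u-E\otimes E+(\rho\theta-1+\tfrac12|E|^2)I+\Pi.\tag{2.5}$$
Let $\mathcal L_UG=\mathcal Q(M_U,G)+\mathcal Q(G,M_U)$. Let $\mathbf P_U^\perp$ be the projection along $M_U\mathcal I$ onto the functions whose moments against $\mathcal I$ vanish. Then
$$\partial_tG+E\cdot\nabla_vG-\mathcal L_UG-\mathcal Q(G,G)=-M_U\big\{A(\hat v):\nabla u+\theta^{-1/2}B(\hat v)\cdot\nabla\theta\big\}-\mathbf P_U^\perp(v\cdot\nabla G).\tag{2.6}$$
The transpose of $\mathcal L_U$ is
$$\mathcal L_U^t\Psi=\iint|(v-v_*)\cdot\omega|\,M_U(v_*)\,(\Psi'+\Psi'_*-\Psi-\Psi_*)\,d\omega\,dv_*.$$
It is self-adjoint on $L^2(M_U\,dv)$, with kernel $\mathcal I$ and a spectral gap. Let $\phi_U$ be a component of $\theta A(\hat v)$ or $\theta^{3/2}B(\hat v)$, and let $k\in\{0,1\}$. There is a unique $\Psi_U\in L^2(\langle v\rangle^2M_U\,dv)$, orthogonal to $\mathcal I$ in $L^2(M_U\,dv)$, with
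$$(\mathcal L_U^t-ik)\Psi_U=\phi_U.$$
By uniqueness, $\Psi_U$ depends on $(u,v)$ only through $v-u$.

**Lemma 2.3.** *For every $\ell$, the map $U\mapsto\sqrt M\,\Psi_U$ is smooth near $U_*$ in the norm $|\cdot|_{1,\ell}$.*

*Proof.* Let $M^\sharp=M_{(1,0,\theta^\sharp)}$ with $1\le\theta^\sharp\le2$. By the Cauchy-Schwarz inequality and the invariance of $M^\sharp M^\sharp_*\,dv\,dv_*$ under collisions, $\mathcal L_U^t$ maps $L^2(\langle v\rangle^2M^\sharp)$ to $L^2(M^\sharp)$. It is linear in $M_U$, with norm at most $C\|M_U/\sqrt{M^\sharp}\|_{L^2}$.

At $U=(1,0,\theta^\sharp)$, the operator $\mathcal L_U^t-ik$ is an isomorphism between the quotients of these spaces by $\mathcal I$, uniformly in $\theta^\sharp$. Fix $\theta^\sharp>1$ close to $1$. By a Neumann series, the operator is invertible for all $U$ near $U_*$, and its inverse is smooth in $U$.

For these $U$ we have $M_U\lesssim M^\sharp$. The solution just found, normalized to be orthogonal to $\mathcal I$, is therefore $\Psi_U$. Hence $\Psi_U$ is smooth in $U$ with values in $L^2(M^\sharp)$, and so is $\nabla_v\Psi_U=-\nabla_u\Psi_U$. Finally, $\langle v\rangle^{2\ell+2}M\lesssim M^\sharp$. ∎

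Define
$$\eta_k(\rho,\theta)=\rho\theta\big((ik-\rho\sqrt\theta L)^{-1}A_{12}\sqrt M,A_{12}\sqrt M\big),\qquad\kappa(\theta)=-\sqrt\theta\,(L^{-1}B_1\sqrt M,B_1\sqrt M),$$
$$d(\theta)=\tfrac23\eta_1(1,\theta)-\tfrac{5i}6\theta.$$
By (5.1), $\eta_0$, $\kappa$ and $\operatorname{Re}d$ are positive. In the notation of [16], $d(1)=a_1-ib_1$, $\frac23\kappa(1)=a_0$ and $\eta_0(1,1)=a_2$.

**Lemma 2.4.** *We have*
$$\Pi=(\partial_t-ik)K_k-\eta_k(\rho,\theta)\mathbb Du+\mathcal R_k\quad(k=0,1),\qquad q=\partial_tK_2-\kappa(\theta)\nabla\theta+\mathcal R_2.\tag{2.7}$$
*Each $K_k$ has the form $\int\Psi_UG\,dv$, and the corresponding remainder is*
$$\mathcal R_k=\int\Psi_U\{v\cdot\nabla G-\mathcal Q(G,G)\}\,dv-\int\{\partial_t\rho\,\partial_\rho\Psi_U+\partial_t\theta\,\partial_\theta\Psi_U+(E-\partial_tu)\cdot\nabla_v\Psi_U\}G\,dv.\tag{2.8}$$

*Proof.* Differentiate $\int\Psi_UG\,dv$ in time and use (2.6) and $\nabla_u\Psi_U=-\nabla_v\Psi_U$. The integral of $\Psi_U$ against the first term on the right of (2.6) is computed from isotropy and parity in $\hat v$. In that variable, $\mathcal L_U$ is conjugate to $\rho\sqrt\theta L$. ∎

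The field enters (2.8) only through $E-\partial_tu$. This combination will decay, although $E$ itself need not.

## 3 The nonlinear problem

**Theorem 3.1.** *Let $N\ge17$. There exist $\delta_0,C>0$ with the following property. Suppose $F_0=M+\sqrt Mf_0\ge0$ and*
$$\nabla\cdot E_0=\rho_0-1,\qquad m_0=j_0+w_0,\qquad\nabla\times E_0=\nabla\times j_0=0,\qquad\nabla\cdot w_0=0,$$
$$\delta:=\|f_0\|_N+\|E_0\|_\infty+\|w_0\|_{BMO^{-1}}\le\delta_0.$$
*Then (1.1)–(1.2) has a global solution $F\ge0$. It is unique among solutions for which $\|f\|_N+\|E\|_\infty$ is locally bounded in time. For all $t\ge0$,*
$$\|f\|_N+\|E\|_\infty\le C\delta,$$
$$\|\nabla(f,E)\|_\infty+\|(\rho-1,w,g)\|_\infty\le C\delta\langle t\rangle^{-1/2},$$
$$\|\nabla^2(f,E)\|_\infty+\|\nabla(\rho,w,g)\|_\infty\le C\delta\langle t\rangle^{-3/4}.$$

For example, consider local Maxwellians with
$$E_0=(\nabla\phi)(x/\lambda),\qquad m_0=(\nabla\psi)(x/\lambda)+\lambda^{-1}W(x/\lambda),\qquad\theta_0=1+\vartheta(x/\lambda).$$
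Let $\nabla\phi,\nabla\psi,\vartheta,W$ be small in $W^{N+1,\infty}$, and let $W$ be divergence free and small in $BMO^{-1}$. Then the theorem applies for all $\lambda\ge1$ at once.

The proof occupies the rest of this section.

### 3.1 Norms and the microscopic part

The constraints give
$$\Delta_kE=\nabla\Delta^{-1}\Delta_kn,\qquad\Delta_kj=\mathbb P_\parallel\Delta_km,\qquad\Delta_kw=\mathbb P_\perp\Delta_km.\tag{3.1}$$
We use the standard bound $\|e^{t\Delta}w_0\|_\infty\lesssim t^{-1/2}\|w_0\|_{BMO^{-1}}$ from [14]. Together with (3.1), it yields
$$\|(E_0,j_0,w_0)\|_{W^{2,\infty}}+\|e^{t\eta_0(1,1)\Delta}w_0\|_{X_1}\lesssim\delta.\tag{3.2}$$

Let $p_0=1$, $p_1=(t_0+t)^{1/2}$ and $p_k=(t_0+t)^{3/4}$ for $k\ge2$. The constant $t_0\ge1$ is fixed in Lemma 3.5. Note that $p_k\le p_{k+1}$ and $p_{k+l}\le p_kp_l$. For a solution on $[0,T]$ put
$$\mathcal K=\sup_t\sum_{|\alpha|+|\beta|\le N}p_{|\alpha|}\|\langle v\rangle^3\partial_x^\alpha\partial_v^\beta f\|_{\rm ul},\qquad\mathcal M=\|(E,j,\theta-1)\|_{X_0}+\|w\|_{X_1},\qquad\mathcal X=\mathcal K+\mathcal M.$$
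We assume that $\mathcal X$ is below a small constant depending only on $N$.

Call a quantity *negligible* if, for every $\epsilon>0$, it is at most
$$\epsilon\mathcal X+C_\epsilon(\delta+\mathcal X^{3/2}),$$
with $C_\epsilon$ independent of $T$ and of the solution. If $P$ is negligible, so is $P^a\mathcal X^{1-a}$ for $0<a\le1$. The symbol $\mathfrak o_l$ denotes a function whose $X_l$ norm is negligible. Our aim is to show that $\mathcal X$ itself is negligible.

Two auxiliary quantities, both $O(\mathcal K)$, are
$$\mathcal T=\sup_t\langle t\rangle^{3/4}\|\nabla^Nf\|_{\rm ul},\qquad\mathcal H=\sup_{t,x}\langle t\rangle^{3/4}|\nabla^2f|_{0,2}.$$
The state $U$ is a smooth function of $\mathbf P_0f$, and $f-g$ is a smooth function of $U$ with Schwartz values. Sobolev's inequality and the chain rule give
$$|\partial_x^\alpha(f,g)|_{k,3}+|\partial_x^\alpha(U-U_*)|\lesssim\mathcal X/p_{|\alpha|},\qquad|\alpha|+k\le N-2.\tag{3.3}$$

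We next split $E,j,w$ at a small frequency. Below it, we use (2.3) and $\|\Delta_kw\|_\infty\lesssim2^{-k/2}[w]_{1/2}$. Above it, we use (3.1) and
$$\|\Delta_kf\|_\infty\lesssim2^{-Nk}(1+2^{3k/2})\|\nabla^Nf\|_{\rm ul},\qquad\|\Delta_k\nabla^NE\|_{\rm ul}\lesssim2^{-k}\|\nabla^Nf\|_{\rm ul}.\tag{3.4}$$
This gives, for every $\epsilon>0$,
$$\langle t\rangle^{3/4}\Big(\|\nabla^2(E,j)\|_{W^{N-4,\infty}}+\|\nabla w\|_{W^{N-3,\infty}}+\sum_{l=2}^N\|\nabla^lE\|_{\rm ul}\Big)\le\epsilon\mathcal X+C_\epsilon\mathcal T.\tag{3.5}$$
Since $n=\nabla\cdot E$ and $u=(j+w)/\rho$, the functions $w$ and $U-U_*$ are $O(\mathcal X)$ in $X_0$, and $n$ is $O(\mathcal X)$ in $X_1$.

**Lemma 3.2.** *We have*
$$\sup_{t,x}\langle t\rangle^{3/4}|\nabla g|_{0,1}\lesssim\|f_0\|_N+\mathcal H+\mathcal X^2,$$
$$\|g\|_{X_1}\lesssim\|f_0\|_N+\mathcal H+\mathcal X^2+\|\nabla(u,\theta)\|_{X_1}.$$

*Proof.* Fix $x$. Suppose that $\mathbf P_0h=0$ and
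$$\partial_th+E\cdot\tilde\nabla_vh-Lh-\Gamma(f,h)-\Gamma(h,f-g)=r.\tag{3.6}$$
By (5.2)–(5.4) and the smallness of $\mathcal X$, for $k\le1$ and $\ell\le2$,
$$\frac d{dt}(h,h)_{k,\ell}+c\,(h,h)_{k,\ell}\le C|r|^2_{k,\ell-1/2}.\tag{3.7}$$
By (2.6), $h=g$ solves (3.6) with a source $r_g$ that is linear in $(\nabla u,\nabla\theta,\nabla g)$ and has coefficients smooth in $U$. It satisfies $|r_g|_{k,\ell}\lesssim|\nabla(u,\theta)|+|\nabla g|_{k,\ell+1}$. Taking $(k,\ell)=(1,2)$ and using (3.3), we obtain $|g|_{1,2}\lesssim\mathcal X\langle t\rangle^{-1/2}$.

Next, $h=\partial_xg$ solves (3.6) with
$$r=\partial_xr_g-\partial_xE\cdot\tilde\nabla_vg+\Gamma(\partial_xf,g)+\Gamma(g,\partial_x(f-g)).$$
Here $|r|_{0,1/2}\lesssim|\nabla^2f|_{0,2}+\mathcal X^2\langle t\rangle^{-1}$. So (3.7) with $(k,\ell)=(0,1)$ proves the first claim.

Now apply (3.7) to $g$ with $(k,\ell)=(0,0)$. Gronwall's inequality gives the supremum bound in the second claim. Integration over $(0,\min(R^2,T))\times B_R$ gives the Carleson bound.

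Finally, $h=g(x+z)-g(x)$ solves (3.6) with the same source as $\partial_xg$, derivatives being replaced by differences. The differences of $E$, $U$, $f$ and $g$, the last two in $|\cdot|_{0,1}$, are $O(\mathcal X|z|^{1/2}\langle t\rangle^{-1/4})$. Hence $|r|_{0,-1/2}$ is at most $|z|^{1/2}\langle t\rangle^{-3/4}$ times the right side of the second claim. The Hölder bound follows. ∎

Put $V=(E,j,w,U-U_*,g)$. Lemmas 2.1 and 3.2, with (2.4), (3.3) and (3.5), give
$$\|(f,V,\nabla V)\|_{X_0}+\|(n,w,g,\partial_t\rho,\partial_t\theta,\partial_tu-E)\|_{X_1}\lesssim\mathcal X.\tag{3.8}$$
By (2.8), Lemma 2.3 and (5.5), it follows that
$$\|\mathcal R_k\|_{X_1}\lesssim\|\nabla g\|_{X_1}+\mathcal X^2,\qquad\|\mathcal R_k\|_{X_2}\lesssim\|g\|_{X_1}+\mathcal X^2.\tag{3.9}$$
For the second bound we wrote $(b,\nabla g)=\nabla(b,g)-(\nabla b,g)$, with $b=v\sqrt M\,\Psi_U$.

### 3.2 High derivatives

For small $\gamma>0$ and $x_0\in\mathbb R^3$, let $\varphi=(1+\gamma^2|x-x_0|^2)^{-2}$, and let $\|\cdot\|_\varphi$ be the norm of $L^2(\varphi\,dx)$. Then $|\nabla\varphi|\lesssim\gamma\varphi$ and $\int\varphi=C\gamma^{-3}$. Two integrations by parts give, for vector fields $a$ and $b$,
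$$\sum_{k,l}\int\varphi\,\partial_ka_l\,\partial_lb_k=\int\varphi\,(\nabla\cdot a)(\nabla\cdot b)+O(\gamma\|a\|_\varphi\|\nabla b\|_\varphi).\tag{3.10}$$

**Lemma 3.3.** *$\mathcal T$ is negligible.*

*Proof.* Apply $\nabla^l$ to (1.4), with $l=N-1$ or $N$. In every nonlinear product, one factor carries at least two $x$-derivatives, and one has low enough order to be estimated in $L^\infty_x$. The term $E\cdot\tilde\nabla_v\nabla^lf$ is handled by (5.4). By (3.5) and (5.3), all nonlinear contributions below are therefore bounded by
$$\mathrm{Err}=C_\gamma\mathcal X^3\langle t\rangle^{-3/2}.$$

The linear field term is $\int\varphi\,\nabla^lE\cdot\nabla^lm$. Use $\nabla\times E=0$, (3.10) and $\partial_tn=-\nabla\cdot m$. Together with (5.1), this gives
$$\begin{aligned}\frac d{dt}\big(\|\nabla^lf\|_\varphi^2+\|\nabla^{l-1}n\|_\varphi^2\big)&+c\|\langle v\rangle^{1/2}\mathbf P_1\nabla^lf\|_\varphi^2\\&\le C\gamma\big(\|\langle v\rangle^{1/2}\nabla^lf\|^2_\varphi+\|\nabla^{l-1}E\|_\varphi^2\big)+\mathrm{Err}.\end{aligned}\tag{3.11}$$

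For the rest of this proof, a prime denotes $\nabla^{N-1}$. Put
$$e=\big(f,\tfrac{|v|^2-3}{\sqrt6}\sqrt M\big),\qquad f_A=(f,A\sqrt M),\qquad f_B=(f,B\sqrt M).$$
The last two depend only on $\mathbf P_1f$. Besides $\partial_tn'+\nabla\cdot m'=0$, equation (1.4) gives
$$\partial_tm'+\nabla n'+\sqrt{\tfrac23}\nabla e'-E'=\cdots,\qquad\partial_te'+\sqrt{\tfrac23}\nabla\cdot m'=\cdots,$$
$$\partial_tf_A'+\mathbb Dm'=\cdots,\qquad\partial_tf_B'+\tfrac5{\sqrt6}\nabla e'=\cdots.$$
The dots stand for moments of $\mathbf P_1f'$, of $\nabla\mathbf P_1f'$ and of the nonlinear terms. With $c_1>0$ small, set
$$\mathcal J=\int\varphi\,(f_B'\cdot\nabla e'+f_A':\nabla m'+c_1m'\cdot\nabla n').$$
Differentiate $\mathcal J$ in time. When $\partial_t$ falls on a gradient, integrate by parts in $x$, except in the term $f_A':\nabla E'$. By (3.10), up to errors with a factor $\gamma$,
$$\int\varphi\,\mathbb Dm':\nabla m'\ge\|\nabla m'\|_\varphi^2,\qquad\|\nabla E'\|_\varphi^2=\|n'\|_\varphi^2.$$
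Likewise $\int\varphi\,E'\cdot\nabla n'=-\|n'\|_\varphi^2$ up to such an error. Young's inequality now gives
$$\frac{d\mathcal J}{dt}+c\|\nabla(n',m',e')\|_\varphi^2\le C\|\mathbf P_1(f',\nabla f')\|_\varphi^2+C\gamma\|(f',E')\|_\varphi^2+\mathrm{Err}.$$

Add a small multiple of this inequality to the two inequalities (3.11). We obtain a functional $\mathcal E\simeq\|(\nabla^{N-1}f,\nabla^Nf,\nabla^{N-2}n)\|_\varphi^2$ such that, for small $\gamma$,
$$\frac{d\mathcal E}{dt}+\gamma\mathcal E+c\|\nabla^Nf\|_\varphi^2\le C\gamma\|(\nabla^{N-1}f,\nabla^{N-2}E,\nabla^{N-1}E)\|_\varphi^2+\mathrm{Err}.\tag{3.12}$$

Split the three functions on the right at the frequency $\mu=\gamma^{1/7}$. Since $\varphi(x+z)\lesssim\varphi(x)(1+\gamma|z|)^4$, dyadic multipliers at frequencies above $\mu$ obey their usual bounds on $L^2(\varphi)$. By (3.1), the high frequencies contribute at most
$$C\gamma\mu^{-6}\|\nabla^Nf\|_\varphi^2=C\gamma^{1/7}\|\nabla^Nf\|_\varphi^2,$$
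which is absorbed by the left side. The low frequencies are bounded pointwise by $C\mu^{N-4}\|\nabla^2(f,E)\|_\infty$. They contribute at most $C\gamma\cdot\gamma^{-3}\mu^{2(N-4)}\mathcal X^2\langle t\rangle^{-3/2}$.

Since $\gamma\int_0^te^{-\gamma(t-t')}\langle t'\rangle^{-3/2}dt'\lesssim\gamma^{-1/2}\langle t\rangle^{-3/2}$, Gronwall's inequality and the supremum over $x_0$ give
$$\mathcal T^2\le C\gamma^{\frac{2(N-4)}7-\frac72}\mathcal X^2+C_\gamma(\delta^2+\mathcal X^3).$$
The exponent of $\gamma$ is positive for $N\ge17$. ∎

**Corollary 3.4.** *The quantities $\mathcal H$ and*
$$\sup_t\langle t\rangle^{3/4}\Big(\|\nabla^2V\|_{W^{3,\infty}}+\|\nabla(n,w,g)\|_\infty+\sum_{l=2}^N\|\nabla^l(f,E)\|_{\rm ul}\Big)$$
*are negligible. Consequently $\nabla(n,w,g)=\mathfrak o_1$ and $\mathcal R_k=\mathfrak o_1$. Moreover, $\Lambda b=\mathfrak o_0$ for every fixed smooth function $b$ of $(V,\nabla V)$. In particular $n=\nabla\cdot E=\mathfrak o_0$.*

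*Proof.* For $E,j,w$, use (3.5). By (3.8), $f$ obeys (2.3) with constant $O(\mathcal X)$. Splitting as in (3.4) shows that $\langle t\rangle^{3/4}\|\nabla^2f\|_{W^{N-4,\infty}}$ is negligible. The derivative $\nabla^{N-1}f$ is handled by interpolation, and $U$ and $g$ by the chain rule.

The inequality $|h|_{0,2}\le|h|_{0,0}^{1/3}|h|_{0,3}^{2/3}$ handles $\mathcal H$. Lemma 3.2 then handles $\nabla g$. The remaining claims follow from Lemma 2.1(3) and (3.9). ∎

**Lemma 3.5.** *For a suitable $t_0$, $\mathcal K$ is at most $C\|(E,U-U_*)\|_{X_0}$ plus a negligible quantity.*

*Proof.* Let
$$\mathcal E=\sum_{|\alpha|\le N}C_{|\alpha|}\,p_{|\alpha|}^2\int\varphi\,(\partial_x^\alpha f,\partial_x^\alpha f)_{N-|\alpha|,3}\,dx.$$
Let $\mathcal D$ be the same sum with $|\partial_x^\alpha f|^2_{N-|\alpha|,7/2}$ as integrand. Differentiate $\mathcal E$ using (1.4) and (5.2).

Commuting $\partial_v^\beta$ with $v\cdot\nabla$ trades one $v$-derivative for one $x$-derivative. These terms are absorbed by choosing $C_{k+1}\gg C_k$, because $p_k\le p_{k+1}$. The derivatives of $\varphi$ and of $p_k$ cost $C(\gamma+t_0^{-1})\mathcal D$. They are absorbed by fixing $\gamma$ small and $t_0$ large.

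For the nonlinear terms, use (5.3) and (5.4) on each unit cube. Put the factor of lower total order in $L^\infty_x$, and distribute the time weights by $p_{k+l}\le p_kp_l$. One factor is either a derivative of $E$ or carries no extra velocity weight, so it is bounded by $C\mathcal X$. The other two are bounded by $\mathcal D$ after summing over the cubes. Thus
$$\frac{d\mathcal E}{dt}+c\mathcal D\le C\sum_{|\alpha|\le N}p_{|\alpha|}^2\|\partial_x^\alpha(\mathbf P_0f,E)\|_{\rm ul}^2+C\mathcal X\mathcal D.$$
Absorb the last term, use $\mathcal D\gtrsim\mathcal E$, and take the supremum over $x_0$. The terms with $|\alpha|\le1$ are controlled by $\|(E,U-U_*)\|_{X_0}$. The others are negligible by Corollary 3.4. ∎

### 3.3 The plasma oscillations and the temperature

Put $Z=E+ij$ and $J=\mathbb P_\parallel\nabla\cdot S$. Then
$$(\partial_t-i)Z=-iJ,\qquad\|J\|_{X_1}\lesssim\mathcal X,\qquad\nabla J=\mathfrak o_1.\tag{3.13}$$
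We shall often use $u=j+w-nu$. It shows that $u-j$ is $O(\mathcal X)$ in $X_1$ and that $\nabla(u-j)=\mathfrak o_1$.

**Lemma 3.6.** *We have $Z=\mathfrak o_0$, $\theta-1=\mathfrak o_0$ and $g=\mathfrak o_1$.*

*Proof.* Write $S\sim S'$ if $S-S'=(\partial_t-i)K+\mathfrak o_1$ for some smooth function $K$ of $(V,\nabla V)$. By (2.5),
$$S=j\otimes j-E\otimes E+(\tfrac12|E|^2+n+\theta-1)I+\Pi+\mathfrak o_1.$$
By (3.13), a quadratic monomial $b$ in $(Z,\bar Z)$ satisfies $(\partial_t-ik)b=\mathfrak o_1$ for some $k\in\{0,\pm2\}$. Since $k\ne1$, we get $b\sim0$. In the same way $\nabla\bar Z\sim0$. Hence $\nabla E\sim\frac12\nabla Z$ and $\nabla j\sim\frac1{2i}\nabla Z$.

By (2.4), $\partial_t\theta=-\frac23\nabla\cdot j+\mathfrak o_1$. Therefore
$$\theta-1=(\partial_t-i)\big(i(\theta-1)\big)-i\partial_t\theta\sim\tfrac13\nabla\cdot Z.$$
By (2.7) with $k=1$, $\Pi\sim-\eta_1(1,1)\mathbb Dj$. Altogether,
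$$S\sim\tfrac56(\nabla\cdot Z)I+\tfrac i2\eta_1(1,1)\mathbb DZ.$$
As $Z$ is curl free, $\nabla\cdot\mathbb DZ=\frac43\Delta Z$. Thus (3.13) becomes
$$(\partial_t-i)(Z+i\mathbb P_\parallel\nabla\cdot K)-d(1)\Delta Z=\mathfrak o_2.$$
Here $\mathbb P_\parallel\nabla\cdot K=\mathfrak o_0$ by Corollary 3.4. Multiplication by $e^{-it}$ preserves all our norms, so Lemma 2.2 and (3.2) give $Z=\mathfrak o_0$.

Next let $s=\theta\rho^{-2/3}$. By (2.4),
$$\partial_ts+u\cdot\nabla s=-\tfrac23\rho^{-5/3}(\Pi:\nabla u+\nabla\cdot q).\tag{3.14}$$
Hence $\partial_ts$ is $O(\mathcal X)$ in $X_1$, and the right side equals $-\frac23\nabla\cdot q+\mathfrak o_2$. Moreover,
$$u\cdot\nabla s=j\cdot\nabla s+\mathfrak o_2=-\partial_t(E\cdot\nabla s)+E\cdot\nabla\partial_ts+\mathfrak o_2=-\partial_t(E\cdot\nabla s)+\mathfrak o_2.$$
Since $\theta-s=\mathfrak o_0$, (2.7) gives $q=\partial_tK_2-\kappa(1)\nabla s+\mathfrak o_1$. We arrive at
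$$\partial_t\big(s-E\cdot\nabla s+\tfrac23\nabla\cdot K_2\big)-\tfrac23\kappa(1)\Delta s=\mathfrak o_2.$$
Both corrections to $s$ are $\mathfrak o_0$. Lemma 2.2 gives $s-1=\mathfrak o_0$, and so $\theta-1=\mathfrak o_0$.

It follows that $\nabla(u,\theta)=\mathfrak o_1$. Lemma 3.2 then gives $g=\mathfrak o_1$. ∎

### 3.4 The solenoidal flow

Since $w$ lies in $X_1$, the stress in (1.3) must be computed modulo $X_2$. This takes two successive integrations in time.

**Lemma 3.7.** *We have $w=\mathfrak o_1$.*

*Proof.* Write $S\approx S'$ if $S-S'=\partial_t\mathfrak o_0+\mathfrak o_2+\pi I$ for some bounded scalar $\pi$. We claim that
$$S\approx-\eta_0(1,1)\mathbb Dw.\tag{3.15}$$

*The viscous stress.* By Lemma 3.6, Corollary 3.4 and (3.9), $K_0=\mathfrak o_0$ and $\mathcal R_0=\mathfrak o_2$. So $\Pi\approx-\eta_0(\rho,\theta)\mathbb Du$. Substitute $u=j+w-nu$. The terms $\eta_0\mathbb D(nu)$ and $(\eta_0(\rho,\theta)-\eta_0(1,1))\mathbb Dw$ are $O(\mathcal X^2)$ in $X_2$. Also
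$$\eta_0\mathbb Dj=-\partial_t(\eta_0\mathbb DE)+(\partial_t\eta_0)\mathbb DE\approx0,$$
because the last term is a product of two elements of $X_1$. Hence $\Pi\approx-\eta_0(1,1)\mathbb Dw$.

*The convective and electric stresses.* Since $\rho u\otimes u=m\otimes m/\rho$,
$$\rho u\otimes u=j\otimes j+j\otimes w+w\otimes j-n\,j\otimes j+\mathfrak o_2.$$
By (1.2),
$$j\otimes j-E\otimes E=-\partial_t(E\otimes j)-E\otimes J.\tag{3.16}$$
Let $S_0=j\otimes j-E\otimes E+(\frac12|E|^2+\theta-1)I$. Then $S-S_0$ is $O(\mathcal X)$ in $X_1$. Therefore $E\otimes J=E\otimes\mathbb P_\parallel\nabla\cdot S_0+\mathfrak o_2$.

Set $w^\flat=w-\mathbb P_\perp\nabla\cdot(E\otimes j)$, which is $O(\mathcal X)$ in both $X_0$ and $X_1$. By (3.16), $S+\partial_t(E\otimes j)$ is a scalar matrix plus a term that is $O(\mathcal X)$ in $X_1$. So (1.3) gives $\|\partial_tw^\flat\|_{X_2}\lesssim\mathcal X$.

We have shown that $\rho u\otimes u-E\otimes E$ is equivalent to a finite linear combination of terms
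$$y=Z_1w^\flat,\qquad Z_1\nabla\theta,\qquad Z_1\Lambda(Z_2Z_3),\qquad Z_1Z_2\nabla Z_3,$$
where each $Z_l$ is a component of $Z$ or $\bar Z$. Each such $y$ is $O(\mathcal X^2)$ in $X_0$, and it contains an odd number of factors $Z_l$.

Differentiate $y$ in time. Use (3.13), $\partial_t\theta\in X_1$ and $\partial_tw^\flat\in X_2$. We get
$$(\partial_t-ik)y=\sigma,\qquad k\in\{\pm1,\pm3\},$$
where $\sigma$ is a sum of products of type $X_1X_1$ or $X_0X_2$. By Lemma 2.1, $\|\sigma\|_{X_2}\lesssim\mathcal X^2$. Hence $y=(\partial_ty-\sigma)/(ik)\approx0$. This proves (3.15).

Thus $S=-\eta_0(1,1)\mathbb Dw+\partial_tK+\sigma+\pi I$, with $K=\mathfrak o_0$ and $\sigma=\mathfrak o_2$. Let $b$ solve
$$\partial_t(b+K)-\eta_0(1,1)\Delta b=-\sigma,\qquad b(0)=0.$$
By Lemma 2.2, $b=\mathfrak o_0$. By (1.3) and uniqueness for the heat equation,
$$w=e^{t\eta_0(1,1)\Delta}w_0+\mathbb P_\perp\nabla\cdot b.$$
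Lemma 2.1(2) and (3.2) complete the proof. ∎

### 3.5 Proof of Theorem 3.1

By Lemmas 3.6 and 3.7, $\mathcal M$ is negligible. With Corollary 3.4, so is $\|U-U_*\|_{X_0}$. By Lemma 3.5, so is $\mathcal K$. Taking $\epsilon=1/2$ gives $\mathcal X\lesssim\delta+\mathcal X^{3/2}$. Hence there are constants $\epsilon_1$ and $C_0$, independent of $T$, such that
$$\mathcal X(T)\le\epsilon_1\quad\Longrightarrow\quad\mathcal X(T)\le C_0\delta.\tag{3.17}$$

By (3.2) we may assume $\mathcal X(0)\le C_0\delta$. Suppose that $\mathcal X(T)\le C_0\delta$ for some $T\ge0$. For small $\delta$, Lemma 5.1 extends the solution to $T+t_1$, with $\mathcal K(T+t_1)\le CC_0\delta\le\epsilon_1/2$.

The functions $E,j,\theta,w$ are Lipschitz in time with values in $W^{2,\infty}$. So $\mathcal M$ is a continuous function of the end time. A continuity argument based on (3.17) gives $\mathcal X(T+t_1)\le C_0\delta$. By induction the solution is global. The stated bounds follow from (3.3), (3.5), (3.8) and Lemma 3.2. ∎

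## 4 Further discussions: planar solutions

We call the data *planar* if they depend on $x$ only through $x_1$ and are invariant under rotations about the first axis. Then $m_0$ is curl free and we take $w_0=0$, so that $\delta=\|f_0\|_N+\|E_0\|_\infty$. By uniqueness the symmetry persists, and $w=0$ by (1.3). In this section $x,u,m,E,q,\Pi$ denote first components.

### 4.1 The hydrodynamic limit

With $H=\frac32\Theta+\frac12|\mathcal A|^2$, the conservative form of (1.5) is
$$\partial_\tau\mathcal A=\partial_y\big(d(\Theta)\partial_y\mathcal A\big),\qquad\partial_\tau H=\partial_y\big(\kappa(\Theta)\partial_y\Theta+\operatorname{Re}(d(\Theta)\bar{\mathcal A}\,\partial_y\mathcal A)\big).\tag{4.1}$$

**Theorem 4.1.** *Let $\delta_0$ be sufficiently small. Let $(F^\lambda,E^\lambda)$, $\lambda\to\infty$, be the solutions with planar data of size $\delta\le\delta_0$. Assume that, weakly-$*$ in $L^\infty(\mathbb R)$,*
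$$(E_0^\lambda+im_0^\lambda)(\lambda y)\rightharpoonup\mathcal A_0(y),\qquad\tfrac12\Big(\int|v|^2F_0^\lambda\,dv+|E_0^\lambda|^2\Big)(\lambda y)\rightharpoonup H_0(y).$$
*Then, at $(t,x)=(\lambda^2\tau,\lambda y)$ and locally uniformly in $(\tau,y)\in(0,\infty)\times\mathbb R$,*
$$e^{-it}(E^\lambda+iu^\lambda)\to\mathcal A,\qquad\theta^\lambda\to\Theta,\qquad\rho^\lambda\to1,\qquad g^\lambda\to0.$$
*Here $(\mathcal A,\Theta)$ is the unique weak solution of (4.1) with data $(\mathcal A_0,H_0)$ such that*
$$|\mathcal A|+|\Theta-1|+\sqrt\tau\,|\partial_y(\mathcal A,\Theta)|\le C\delta_0.\tag{4.2}$$

*Proof.* We drop the index $\lambda$. Since $\partial_tE=-\rho u$, the function $\xi=x+E(t,x)$ is a Lagrangian mass coordinate. A dot denotes the time derivative at fixed $\xi$. Put
$$a=e^{-it}(E+iu),\qquad h=\tfrac32\theta+\tfrac12|a|^2,\qquad P=\rho\theta+\Pi.$$
Then $\dot E=-u$ and $1/\rho=1-\partial_\xi E$. By (2.4),
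$$\dot a=-ie^{-it}\partial_\xi P,\qquad\dot h=-\partial_\xi(Pu+q).\tag{4.3}$$

By Theorem 3.1, the functions $\partial_\xi(a,\theta,P)$, $n$ and $K_k$ are $O(\langle t\rangle^{-1/2})$. Let $s=\theta\rho^{-2/3}$ as before. By (3.14), (4.3) and (2.8), the functions $\dot s$, $\partial_\xi\dot a$, $\partial_\xi n$, $\partial_\xi K_k$ and $\mathcal R_k$ are $O(\langle t\rangle^{-3/4})$. Therefore (2.7) gives
$$P=s+\tfrac53s\,\partial_\xi E-\tfrac43\eta_1(1,s)\partial_\xi u+\dot K_1-iK_1+O(\langle t\rangle^{-3/4}).$$
Multiply by $e^{-it}$ and substitute $E=\operatorname{Re}(e^{it}a)$ and $u=\operatorname{Im}(e^{it}a)$. The terms that retain a factor $e^{-it}$ or $e^{-2it}$ are time derivatives, up to $O(\langle t\rangle^{-3/4})$. Hence
$$e^{-it}P=i\,d(\theta)\partial_\xi a+\dot K+O(\langle t\rangle^{-3/4}),\qquad K=ie^{-it}s+O(\langle t\rangle^{-1/2}).\tag{4.4}$$

Now $Pu=-\operatorname{Im}(\bar a\,e^{-it}P)$ and $\bar a\dot K=(\bar aK)^{\cdot}-K\dot{\bar a}$. By (4.3) and (4.4), $K\dot{\bar a}=-s\,\partial_\xi P+O(\langle t\rangle^{-1})$, and the leading term is real. Using also the second identity in (2.7), we find
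$$Pu+q=-\kappa(\theta)\partial_\xi\theta-\operatorname{Re}\big(d(\theta)\bar a\,\partial_\xi a\big)+\dot K'+O(\langle t\rangle^{-3/4}),\tag{4.5}$$
with $K'$ bounded.

Insert (4.4) and (4.5) into (4.3), and set $t=\lambda^2\tau$, $\xi=\lambda y$. Then $(a,h)$ solves (4.1) up to errors
$$\lambda^{-1}\partial_\tau\partial_yO(1)+\lambda^{-1/2}\partial_yO(\tau^{-3/4}).$$
These vanish in the weak formulation as $\lambda\to\infty$, also for test functions that do not vanish at $\tau=0$.

The rescaled functions satisfy (4.2). By the equations, they are asymptotically equicontinuous in $\tau$ as distributions in $y$. So a subsequence converges locally uniformly for $\tau>0$, with weak convergence of the gradients, and the limit solves (4.1).

To identify its data, note that $d\xi=\rho\,dx$, that $\xi-x$ is bounded, and that at $t=0$
$$\rho a=E+im+\partial_x(E^2/2),\qquad\rho h=\tfrac12\int|v|^2F\,dv+\tfrac12E^2+\partial_x(E^3/6).$$
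The data are therefore $(\mathcal A_0,H_0)$. The boundedness of $\xi-x$ and the gradient bounds also allow us to return from $\xi$ to $x$.

It remains to prove uniqueness. Write (4.1) as $\partial_\tau W=\partial_y(\mathsf B(W)\partial_yW)$ for $W=(\mathcal A,H)$. At equilibrium, $\mathsf B=\operatorname{diag}(d(1),\frac23\kappa(1))$. So the symmetric part of $\mathsf B$ is positive in the range (4.2). For two solutions with the same data, set
$$\Omega=\int_0^\tau\big(\mathsf B(W_1)\partial_yW_1-\mathsf B(W_2)\partial_yW_2\big)\,d\tau'.$$
Then $|\Omega|\lesssim\sqrt\tau$, $\partial_y\Omega=W_1-W_2$, and
$$\partial_\tau\Omega=\mathsf B(W_1)\partial_y^2\Omega+O(\delta_0\tau^{-1/2}|\partial_y\Omega|).$$
An integration by parts shows that $I(\tau)=\int(1+y^2)^{-1}|\Omega|^2dy$ satisfies $I'\le C(1+\delta_0^2/\tau)I$. Since $I\lesssim\tau$ and $C\delta_0^2<1$, we get $I\equiv0$. Hence the whole family converges. ∎

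### 4.2 The Riemann problem and heating by a net charge

**Theorem 4.2.** *Consider planar data with $\delta\le\delta_0$.*

1. *Suppose that $E_0$, $m_0$ and $\int|v|^2F_0\,dv$ have limits as $x\to\pm\infty$. Then (4.1) has a self-similar solution $(\mathcal A,\Theta)(y/\sqrt\tau)$, determined by these limits, such that for every $R$,*
$$\sup_{|x|\le R\sqrt t}\Big(\big|E+iu-e^{it}\mathcal A(x/\sqrt t)\big|+\big|\theta-\Theta(x/\sqrt t)\big|\Big)\to0\qquad(t\to\infty).$$

2. *Suppose that $f_0$ has compact support in $x$, that $Q=\int n_0\,dx\ne0$, and that $E_0(\pm\infty)=\pm Q/2$. Then, locally uniformly in $x$,*
$$\big\|M^{-1/2}\big(F(t,x,\cdot)-M_{(1,0,\theta_\infty)}\big)\big\|_{L^2_v}\to0\qquad(t\to\infty).$$
*The temperature $\theta_\infty$ depends only on $Q$, and $cQ^2\le\theta_\infty-1\le CQ^2$ with $c>0$.*

*Proof.* Apply Theorem 4.1 to the constant family. The limit data are step functions with a jump at the origin. By uniqueness, the limit solution is self-similar. Taking $\tau=1$ and $\lambda=\sqrt t$ proves (1).

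In case (2), $\mathcal A_0=\frac Q2\operatorname{sgn}y$ and $H_0=\frac32+\frac{Q^2}8$. By uniqueness, $\mathcal A$ is odd and $\Theta$ is even. The profiles are Lipschitz solutions of an ordinary differential system, hence smooth. By (1.5),
$$(d\mathcal A')'+\tfrac\zeta2\mathcal A'=0,\qquad(\kappa\Theta')'+\tfrac{3\zeta}4\Theta'=-\operatorname{Re}d\,|\mathcal A'|^2.$$
Since $\Theta'(0)=0$, we obtain, for some constant $c_0$,
$$d\mathcal A'(\zeta)=c_0\exp\Big(-\int_0^\zeta\frac{z\,dz}{2d}\Big),\qquad\kappa\Theta'(\zeta)=-\int_0^\zeta\exp\Big(-\int_z^\zeta\frac{3z'\,dz'}{4\kappa}\Big)\operatorname{Re}d\,|\mathcal A'(z)|^2\,dz.$$
Both derivatives have Gaussian decay. So the profiles have limits at infinity, and the data force $\mathcal A(\infty)=Q/2$ and $\Theta(\infty)=1$.

Since $d=d(1)+O(\delta_0)$,
$$\frac Q2=\int_0^\infty\mathcal A'\,d\zeta=c_0\big(\sqrt{\pi/d(1)}+O(\delta_0)\big).$$
Thus $|c_0|\simeq|Q|$, and $\Theta(0)-1=-\int_0^\infty\Theta'\,d\zeta\simeq Q^2$. Finally $\mathcal A(0)=0$, $\rho\to1$ and $g\to0$. Part (1) now gives the conclusion with $\theta_\infty=\Theta(0)$. ∎

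**Remark 4.3.** Theorem 4.2 shows that two features of Theorem 3.1 are sharp. The perturbation need not tend to zero, even locally in space. The rate $t^{-1/2}$ for the gradient cannot be improved, since $\Theta$ is not constant. By contrast, a charge localized in all three directions leaves no trace as $t\to\infty$ [16].

## 5 Appendix

We recall the standard estimates for hard spheres; see [7] and [8, Section 3]. First,
$$-(Lh,h)\ge c\,|\mathbf P_1h|^2_{0,1/2}.\tag{5.1}$$
For $k,\ell\ge0$, let
$$(h,h')_{k,\ell}=\sum_{|\beta|\le k}\big(\langle v\rangle^{2\ell}\partial_v^\beta h,\partial_v^\beta h'\big)+C_{k,\ell}\,(h,h'),$$
with $C_{k,\ell}$ large. Then
$$-(Lh,h)_{k,\ell}\ge c\,|h|^2_{k,\ell+1/2}-C|\mathbf P_0h|_{0,0}^2,\tag{5.2}$$
$$|(\Gamma(f_1,f_2),h)_{k,\ell}|\lesssim\sum_{k_1+k_2\le k}\big(|f_1|_{k_1,\ell}|f_2|_{k_2,\ell+1/2}+|f_1|_{k_1,\ell+1/2}|f_2|_{k_2,\ell}\big)|h|_{k,\ell+1/2}.\tag{5.3}$$
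The bound (5.3) holds for the gain and loss terms separately. The collision frequency satisfies $\nu\simeq\langle v\rangle$, and $L+\nu$ is bounded in $|\cdot|_{k,\ell}$. Integration by parts and the Cauchy-Schwarz inequality give, respectively,
$$|(\tilde\nabla_vh,h)_{k,\ell}|\lesssim|h|^2_{k,\ell+1/2},\tag{5.4}$$
$$|(\Gamma(f_1,f_2),h)|\lesssim|f_1|_{0,0}|f_2|_{0,0}|h|_{0,1}.\tag{5.5}$$

**Lemma 5.1.** *There exist $\epsilon_0,t_1>0$ such that data satisfying the constraints, $F_0\ge0$ and $\|f_0\|_N+\|(E_0,j_0)\|_\infty\le\epsilon_0$ generate a unique solution $F\ge0$ on $[0,t_1]$. If a solution on $[0,T]$ has $\mathcal X(T)$ sufficiently small, then it extends to $[0,T+t_1]$ with $\mathcal K(T+t_1)\le C\mathcal X(T)$, where $C$ is independent of $T$.*

*Proof.* Let $P_{\rm low}$ be a smooth frequency cutoff equal to one near the origin. We use the positivity-preserving iteration of [7]:
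$$(\partial_t+v\cdot\nabla+E^k\cdot\nabla_v)F^{k+1}+\mathcal Q_{\rm loss}(F^k,F^{k+1})=\mathcal Q_{\rm gain}(F^k,F^k).$$
We update the field by
$$E^{k+1}=(I-P_{\rm low})\nabla\Delta^{-1}n^k+P_{\rm low}\tilde E^k,$$
$$\tilde E^k=E_0\cos t-j_0\sin t+\int_0^t\sin(t-t')\,\mathbb P_\parallel\nabla\cdot S^k(t')\,dt'.$$
The operators $(I-P_{\rm low})\nabla\Delta^{-1}$ and $P_{\rm low}\mathbb P_\parallel\nabla\cdot$ have integrable kernels. Hence $E^{k+1}$ is controlled in uniformly local norms without loss of derivatives.

Apply to $f^{k+1}$ the weighted estimate from the proof of Lemma 3.5, with $\nu$ providing the dissipation. The linear terms $(L+\nu)f^k$ and $E^k\cdot v\sqrt M$ contribute a factor $t_1$ after integration in time. The nonlinear terms contribute a factor $\epsilon_0$. This bounds $\sup_{x_0}(\sup_t\mathcal E+\int_0^{t_1}\mathcal D\,dt)$ uniformly in $k$.

The same estimate without derivatives or velocity weights, applied to differences, gives convergence. It also gives uniqueness. Indeed, any other solution is continuous in time in the low-order norms, and so remains small in them for a short time.

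We check that the limit solves (1.1)–(1.2). Let $z=\nabla\cdot\tilde E-n$. Then $\nabla\cdot E=n+P_{\rm low}z$, and the mass and momentum equations give
$$\partial_t^2z+z=P_{\rm low}z-\nabla\cdot(E\,P_{\rm low}z),\qquad z(0)=\partial_tz(0)=0.$$
The right side is a bounded operator on $L^\infty$ applied to $z$, so $z=0$. Hence $\nabla\cdot E=n$ and $E=\tilde E$, which is (1.2).

For the last assertion, start at time $T$ and weight each $\partial_x^\alpha$ by the constant $p_{|\alpha|}(T)$. The estimates use only $p_k\le p_{k+1}$ and $p_{k+l}\le p_kp_l$, so their constants do not depend on $T$. By (3.5), the weighted norms of $(f,E,j)(T)$ that enter them are $O(\mathcal X(T))$. ∎
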